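\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newdefinition{rem}{Remark}
\newenvironment{proofof}[1]{\smallskip\noindent{\sc Proof of #1.}}{\hspace*{\fill}$\Box$\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\col}{col}

\title{Observer-Based Stabilization with Event-Triggered Sampling and Dynamic Quantization: A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{frontmatter}
\begin{abstract}
Tanwani, Prieur and Fiacchini stated that a linear system is asymptotically stabilized, with positive dwell times, by an observer-based controller whose inputs and outputs are event-triggered and dynamically quantized. We give a short proof of this result, together with a correction that it requires. As stated, the output dwell-time claim is false: the sampling times can accumulate, even for the plant and gains of the original numerical example. It suffices to bound the output threshold from below by an explicit multiple of the quantizer scale. With this one change, and with the original gains, update laws and quantizer conditions, every conclusion holds. Moreover, convergence is exponential, detectability replaces observability, and the eigenvalues may be complex. For the unmodified rule, the same proof gives the other conclusions for as long as the solution exists, and gives the output dwell time under the conditioning bound that the original argument takes for granted.
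\end{abstract}
\end{frontmatter}

\section{Introduction}

An event-triggered controller takes a new sample when the sampling error reaches a threshold. For linear state feedback, a threshold proportional to the norm of the state gives both stability and a positive time between samples \cite{Tab}. With output feedback the second property is delicate, because the output can vanish while the state does not \cite{DH,BH}. Known remedies include adding a constant to the threshold \cite{DH}, enforcing a waiting time \cite{APDN}, and using a positive threshold that shrinks with time \cite{MC,BBELL}. When the channel carries finitely many symbols, convergence to the origin can be obtained by rescaling the quantizer \cite{Lib}. A joint design of triggers and dynamic quantizers in the presence of disturbances is given in \cite{ADH}.

Tanwani, Prieur and Fiacchini \cite{TPF} consider a loop in which the output and the input are sampled asynchronously and are both quantized. Their output threshold is built from several past samples. Their main result, Theorems~1 and~2 of \cite{TPF}, asserts a dwell time in each channel and asymptotic stability of the estimation error and of the closed loop. (We refer throughout to the arXiv text.) The dwell times are derived from Riccati-type inequalities for quotients of norms, using bounds on a sampled observability matrix, its derivative and its pseudo-inverse. Stability is then deduced from the dwell times.

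That result cannot be proved exactly as stated, since one of its assertions is false. The contributions of this paper are the following.
\begin{itemize}
\item The original output rule has solutions with infinitely many samples in finite time (Proposition~\ref{prop:zeno}). This happens for the example of \cite{TPF}, for every admissible value of the triggering parameter.
\item After an explicit floor is put under the output threshold, all conclusions of \cite{TPF} hold, under weaker assumptions on the plant (Theorems~\ref{thm:out} and~\ref{thm:in}). No constant of the design changes and no waiting time is enforced.
\item The same theorems cover the unmodified rule. They give stability on the interval of existence and the input dwell time with no extra hypothesis. They give the output dwell time under the bound on the pseudo-inverse that is listed as a fact in \cite{TPF} but can fail.
\end{itemize}

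The proof is short because we reverse the order of the argument. We first show that the quantizer scale dominates the estimation error and decays, which requires no dwell time. Each dwell time is then a distance divided by a speed, and Lyapunov stability follows from Gronwall's inequality. We need no differential inequality for quotients, no rank lemma, and no derivative or inverse of the observability matrix.

The tools are not new. The sublevel-set estimate goes back to \cite{Lib} and is also used in \cite{TPF}. The closest precedent for the floor is \cite{MC}, where a shrinking threshold is kept comparable to a bound on the state and inter-event times are estimated through the speed of the error. A similar estimate appears in \cite{BBELL} for an observer with unsampled outputs, and the input rule of \cite{TPF} already contains a multiple of the quantizer scale. Our counterexample adapts the zero-crossing obstruction known from \cite{DH,BH} to a rule with memory. What we add is this counterexample, the observation that the floor fits within the original constants, and the resulting proof. No result of these papers is used below.

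\section{Problem Setup}

\subsection{Plant, Controller and Quantizers}

The plant is $\dot x=Ax+Bu$, $y=Cx$, with $x\in\R^n$. The controller has state $z$, and we write $\tilde x:=x-z$ and $\tilde y:=C\tilde x$. The closed loop is
\begin{subequations}\label{eq:loop}
\begin{align}
\dot{\tilde x}&=A\tilde x-Lv, & v(t)&=q_{\nu_k}(\tilde y(t_k)), && t\in[t_k,t_{k+1}),\label{eq:err}\\
\dot z&=Az+Bu+Lv, & u(t)&=q_{\mu_j}(Kz(\tau_j)), && t\in[\tau_j,\tau_{j+1}),\label{eq:con}
\end{align}
\end{subequations}
where $q_\nu(y):=\nu q^y(y/\nu)$ and $q_\mu(u):=\mu q^u(u/\mu)$. We set $\nu(t):=\nu_k$ on $[t_k,t_{k+1})$. Norms are Euclidean norms $|\cdot|$ and the induced matrix norms $\|\cdot\|$.

An integer $\eta\ge1$, times $t_0<\dots<t_{\eta-1}$, positive scales $\nu_0,\dots,\nu_{\eta-1}$ and a constant $T>0$ are fixed arbitrarily. All later sampling intervals will have length at most $T$. The input is zero until $\tau_0:=t_\eta$. We assume the following.
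\begin{itemize}
\item[\bf(H1)] The matrices $F_o:=A-LC$ and $F_c:=A+BK$ are Hurwitz, and $B,C,K,L$ are nonzero.
\item[\bf(H2)] The map $q^y$ takes finitely many values, satisfies $|q^y(y)-y|\le\Delta_y$ for $|y|\le R_y$, and vanishes for $|y|<\Delta_y$. The same holds for $q^u$ with constants $\Delta_u,R_u$.
\end{itemize}
In \cite{TPF} it is also assumed that $(A,C)$ is observable with index $\eta$ and, in the main development, that $A$ has real eigenvalues. Our theorems need neither assumption.

Since $q^y$ and $q^u$ are bounded and vanish near the origin, there is $\kappa>0$ such that, for all scales and all arguments,
\begin{equation}\label{eq:sector}
|q_\nu(y)|\le\kappa|y|,\qquad |q_\mu(u)|\le\kappa|u|.
\end{equation}
For $i\in\{o,c\}$, take symmetric $P_i,Q_i>0$ with $F_i^\top P_i+P_iF_i=-Q_i$. Take $\eps_i\in(0,1)$ and $\xi_i>0$ such that
\[
D_i:=(1-\eps_i)\lmin(Q_i)-\xi_i\lmax(P_i)>0 .
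\]
We use the norms $|w|_i:=\sqrt{w^\top P_iw/\lmin(P_i)}$. They satisfy $|w|\le|w|_i\le\gamma_i|w|$, where $\gamma_i:=\sqrt{\lmax(P_i)/\lmin(P_i)}$. The design constants of \cite{TPF} are
\[
\alpha:=\frac{\eps_o\lmin(Q_o)}{2\|P_oL\|},\qquad
\chi_o:=\frac{2\|P_oL\|}{D_o},\qquad
\beta_c:=\frac{\eps_c\lmin(Q_c)}{2\|P_cB\|},\qquad
\chi_c:=\frac{2\|P_cB\|}{D_c}.
\]

\subsection{Notion of Stability}

As in \cite{TPF}, the initial scales $\nu_\eta,\mu_0>0$ must be large enough to capture the state; see \eqref{eq:nuinit} and \eqref{eq:muinit}. Only such solutions are considered. They are defined up to the time $t_\infty:=\lim_k t_k$.

Let $(X,\omega)$ stand for $(\tilde x,\nu_\eta)$ or for $((\tilde x,z),\nu_\eta+\mu_0)$. We call the dynamics of $X$ \emph{asymptotically stable} if two properties hold. First, for all $\epsilon,\bar\omega>0$ there is $\delta_0>0$ such that $|X(t_0)|<\delta_0$ and $\omega\le\bar\omega$ imply $|X(t)|<\epsilon$ on $[t_0,t_\infty)$. Second, $X(t)\to0$ whenever $t_\infty=\infty$. When there is an output dwell time, $t_\infty=\infty$ for all solutions, and this is the notion used in \cite{TPF}.

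\subsection{Three Elementary Estimates}

Each of the following lemmas is used once per channel. The proofs are in \ref{app:proofs}.

\begin{lemma}[Sublevel sets]\label{lem:level}
Let $i\in\{o,c\}$, $r>0$, and $\dot w=F_iw+g$ on $[s,s']$. Suppose that $2|P_ig|\le\eps_i\lmin(Q_i)|w|+D_ir$ at almost all times at which $|w|\ge r$. Then
\[
|w(t)|_i\le\max\{\gamma_ir,\ e^{-\xi_i(t-s)/2}|w(s)|_i\},\qquad t\in[s,s'].
\]
\end{lemma}

\begin{lemma}[Distance over speed]\label{lem:speed}
Let $\dot w=Aw+g$ on $[s,s']$, with $|w(s)|\le m$ and $|g|\le bm$ for some $m,b>0$. If $|w(s')-w(s)|\ge\delta m$ with $\delta\in(0,1]$, then $s'-s\ge\delta/(2\|A\|+b)$.
\end{lemma}

\begin{lemma}[Decay implies stability]\label{lem:stab}
There is $a>0$ such that $|X(t)|\le e^{a(t-t_0)}|X(t_0)|$ along every solution. Consequently, if there are $M,\lambda>0$ such that all solutions satisfy $|X(t)|\le M\omega e^{-\lambda(t-t_\eta)}$ on $[t_\eta,t_\infty)$, then the dynamics of $X$ are asymptotically stable.
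\end{lemma}

The first part of Lemma~\ref{lem:stab} also shows that any fixed initial scales capture all sufficiently small initial states.

\section{Output Processing Unit}

\subsection{Event-triggered Sampling of the Output}

For $k\ge\eta-1$ and $t\ge t_k$, stack the blocks with indices $\ell=k,\dots,k-\eta+1$ to form
\[
N_k(t):=\col\big(Ce^{-A(t-t_\ell)}\big),\qquad
f_k(t):=\col\Big(\tilde y(t_\ell)-\int_{t_\ell}^tCe^{A(t_\ell-s)}Lv(s)\,ds\Big).
\]
These are the quantities $N_{k,\eta}(t)$ and $f(t,\widetilde Y_{k,\eta})$ of \cite{TPF}, and both are computable from past samples. By \eqref{eq:err}, the derivative of $s\mapsto e^{A(t_\ell-s)}\tilde x(s)$ is $-e^{A(t_\ell-s)}Lv(s)$. Integrating it gives
\begin{equation}\label{eq:fN}
f_k(t)=N_k(t)\tilde x(t).
\end{equation}
The next sampling time is
\begin{equation}\label{eq:outrule}
t_{k+1}:=\min\big\{t_k+T,\ \inf\{t>t_k:\ |\tilde y(t)-\tilde y(t_k)|\ge\theta_k(t)\}\big\},
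\end{equation}
where the infimum is evaluated with the current sample held. We consider two thresholds $\theta_k$:
\begin{equation}\label{eq:thresholds}
\theta_k^0(t):=\alpha\frac{|f_k(t)|}{\|N_k(t)\|},\qquad\qquad
\boxed{\theta_k^\star(t):=\max\{\theta_k^0(t),\ \alpha\chi_o\Delta_y\nu_k\}.}
\end{equation}
The first is that of \cite{TPF}, and the second is our correction. It uses no additional information and, from a given history, never triggers earlier than the first.

If $\tilde x(t_k)=0$, the error stays at zero and we set $t_{k+1}=t_k+T$. This is automatic for $\theta^\star$. For $\theta^0$ it is a convention, without which the rule would not advance.

By \eqref{eq:fN}, both thresholds satisfy
\begin{equation}\label{eq:upper}
\theta_k(t)\le\alpha\max\{|\tilde x(t)|,\ \chi_o\Delta_y\nu_k\}.
\end{equation}
When discussing $\theta^0$, we shall refer to the following condition.
\begin{itemize}
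\item[\bf(N)] There is $c_0>0$ such that $|N_k(t)w|\ge c_0\|N_k(t)\|\,|w|$ for all $w\in\R^n$, $k\ge\eta$ and $t\in[t_k,t_{k+1}]$.
\end{itemize}
Since $t-t_{k-\eta+1}$ is bounded, (N) follows from the bounds on $N_k$ and its pseudo-inverse that are asserted as (F1) and (F2) in Appendix~B of \cite{TPF}.

\subsection{Output Quantization}

The quantizer and its initial scale are chosen so that, for some $\bar\rho\in(0,1)$,
\begin{equation}\label{eq:nuinit}
\frac{\Delta_y}{R_y}=\frac{\bar\rho}{\gamma_o\chi_o\|C\|},\qquad \|C\|\,|\tilde x(t_\eta)|_o\le R_y\nu_\eta .
\end{equation}
Substituting this ratio into the update law of \cite{TPF} turns that law into
\begin{equation}\label{eq:nu}
\boxed{\nu_{k+1}=\max\{\bar\rho,\ e^{-\xi_o(t_{k+1}-t_k)/2}\}\,\nu_k,\qquad k\ge\eta.}
\end{equation}
Let $\lambda:=\min\{\xi_o/2,\ T^{-1}\ln(1/\bar\rho)\}$. For $0\le h\le T$ we have $e^{-\xi_oh/2}\le\max\{\bar\rho,e^{-\xi_oh/2}\}\le e^{-\lambda h}$. Multiplying these inequalities over successive intervals gives
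\begin{equation}\label{eq:twosided}
e^{-\xi_o(t_\ell-t_k)/2}\le\frac{\nu_\ell}{\nu_k}\le e^{-\lambda(t_\ell-t_k)},\qquad \eta\le k\le\ell .
\end{equation}
Thus $\nu$ decays exponentially in time, however the samples are spaced.

\subsection{Convergence of the Estimation Error}

\begin{thm}\label{thm:out}
Let (H1) and (H2) hold, and suppose that:
\begin{itemize}
\item the output is sampled according to \eqref{eq:outrule}, with threshold $\theta^0$ or $\theta^\star$;
\item the output quantizer satisfies \eqref{eq:nuinit} and is rescaled by \eqref{eq:nu}.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] The error dynamics \eqref{eq:err} are asymptotically stable, and
\begin{equation}\label{eq:errbound}
\|C\|\,|\tilde x(t)|\le R_y\nu(t)\le R_y\nu_\eta e^{-\lambda(t-t_\eta-T)},\qquad t\in[t_\eta,t_\infty).
\end{equation}
\item[(ii)] If the threshold is $\theta^\star$, or if it is $\theta^0$ and (N) holds, there is $t_D>0$ such that $t_{k+1}-t_k\ge t_D$ for all $k\ge\eta$. In particular, $t_\infty=\infty$.
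\end{itemize}
\end{thm}

\begin{proofof}{Theorem~\ref{thm:out}}
\emph{Step 1: Stability.} Suppose that $\|C\|\,|\tilde x(t_k)|_o\le R_y\nu_k$, as is the case for $k=\eta$. Then the sample is within range, so $|v-\tilde y(t_k)|\le\Delta_y\nu_k$ on $[t_k,t_{k+1})$. Write $\dot{\tilde x}=F_o\tilde x+g$ with $g=L(\tilde y-v)$, and put $r:=\chi_o\Delta_y\nu_k$. When $|\tilde x(t)|\ge r$, the rule \eqref{eq:outrule} and the bound \eqref{eq:upper} give $|\tilde y(t)-\tilde y(t_k)|\le\alpha|\tilde x(t)|$. At such times
\[
2|P_og|\le2\|P_oL\|\,(\alpha|\tilde x|+\Delta_y\nu_k)=\eps_o\lmin(Q_o)|\tilde x|+D_or .
\]
Since $\|C\|\gamma_or=\bar\rho R_y\nu_k$, Lemma~\ref{lem:level} yields
\begin{equation}\label{eq:contain}
\|C\|\,|\tilde x(t)|_o\le R_y\max\{\bar\rho,\ e^{-\xi_o(t-t_k)/2}\}\,\nu_k,\qquad t\in[t_k,t_{k+1}].
\end{equation}
At $t=t_{k+1}$ the right-hand side is $R_y\nu_{k+1}$, so \eqref{eq:contain} holds for all $k\ge\eta$ by induction. Together with \eqref{eq:twosided} and $t-t_k\le T$, this gives \eqref{eq:errbound}. Lemma~\ref{lem:stab} completes the proof of (i).

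\smallskip
\emph{Step 2: Dwell time.} In both cases of (ii) there is a constant $c>0$ such that
\begin{equation}\label{eq:lower}
\theta_k(t)\ge c\,|\tilde x(t)|,\qquad t\in[t_k,t_{k+1}],\quad k\ge\eta .
\end{equation}
For $\theta^\star$, take $c=\alpha\chi_o\Delta_y\|C\|/R_y$ and use \eqref{eq:contain}. For $\theta^0$, take $c=\alpha c_0$ and use \eqref{eq:fN} and (N).

Suppose that $t_{k+1}<t_k+T$. Put $m:=|\tilde x(t_k)|>0$ and $d:=|\tilde x(t_{k+1})-\tilde x(t_k)|$. By continuity the event inequality holds at $t_{k+1}$, so
\[
\|C\|\,d\ge\theta_k(t_{k+1})\ge c\,(m-d),\qquad\text{that is,}\qquad d\ge\frac{c}{c+\|C\|}\,m .
\]
Also $|Lv|\le\kappa\|L\|\|C\|m$ on $[t_k,t_{k+1})$, by \eqref{eq:sector}. Lemma~\ref{lem:speed} proves (ii) with
\[
t_D:=\min\Big\{T,\ \frac{c}{(c+\|C\|)(2\|A\|+\kappa\|L\|\|C\|)}\Big\}.
\]
\end{proofof}

\begin{rem}[Other thresholds]
The floor has no cost because Step~1 needs to control the sampling error only when $|\tilde x|\ge\chi_o\Delta_y\nu_k$. In fact, the proof works for any continuous threshold satisfying \eqref{eq:upper} and \eqref{eq:lower}. The floor alone is one example. If $N_k$ always has full column rank, another is $\alpha|N_k^\dagger f_k|=\alpha|\tilde x|$, where $N_k^\dagger$ is the pseudo-inverse.
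\end{rem}

\subsection{Failure of the Dwell Time for the Original Threshold}

We now show that (N) cannot be dropped from Theorem~\ref{thm:out}(ii). The next result is not used in the proof of either theorem.

\begin{prop}\label{prop:zeno}
Under the hypotheses of Theorem~\ref{thm:out}, let the threshold be $\theta^0$. Suppose that $(A,C)$ is observable, $\ker C\ne\{0\}$, and $\alpha\le2^{-\eta-1}\|C\|$. Then there are times $t_0<\dots<t_{\eta-1}$ with the following property. For any positive $\nu_0,\dots,\nu_\eta$, there are arbitrarily small initial errors, compatible with \eqref{eq:nuinit}, for which the sequence $(t_k)$ is strictly increasing and bounded.
\end{prop}

\begin{proofof}{Proposition~\ref{prop:zeno}}
By observability, $\ker C$ is not $A$-invariant. Choose $x_*\in\ker C$ with $CAx_*\ne0$ and let $\phi(t):=Ce^{At}x_*$, so that $\phi(0)=0\ne\dot\phi(0)$. Choose a unit vector $w_*$ with $|Cw_*|=\|C\|$. Take $h>0$ so small that $\phi\ne0$ on $[-h,0)$ and $|Ce^{-As}w_*|\ge\|C\|/2$ for $0\le s\le h$. Take $-h=t_0<\dots<t_{\eta-1}<0$ so close together that
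\begin{equation}\label{eq:half}
|\phi(t_{\ell+1})|\ge\tfrac12|\phi(t_\ell)|
\end{equation}
for $0\le\ell<\eta-1$.

By \eqref{eq:twosided}, every scale used before time $0$ is at least $\underline\nu:=\min\{\nu_0,\dots,\nu_{\eta-1},e^{-\xi_oh/2}\nu_\eta\}$. Let $\tilde x(t_0)=\epsilon e^{At_0}x_*$, where $\epsilon>0$ is any number so small that
\[
\epsilon|\phi(t)|<\Delta_y\underline\nu\quad\text{and}\quad\epsilon\|C\|\,|e^{At}x_*|_o\le R_y\nu_\eta,\qquad t\in[-h,0].
\]
Every sample taken before time $0$ is then quantized to zero. Hence $v=0$ and $\tilde y=\epsilon\phi$ up to that time, and the second condition in \eqref{eq:nuinit} holds provided $t_\eta<0$.

Suppose that $k\ge\eta-1$, that $t_k<0$, and that \eqref{eq:half} holds for all $\ell<k$. For $t\in[t_k,0]$, with the current sample held, $f_k(t)$ is the stack of the last $\eta$ samples. Therefore
\[
0<|f_k(t)|\le\sqrt\eta\,2^{\eta-1}|\tilde y(t_k)|,\qquad
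\|N_k(t)\|\ge|N_k(t)w_*|\ge\sqrt\eta\,\|C\|/2 .
\]
It follows that $0<\theta_k^0(t)\le\alpha2^\eta|\tilde y(t_k)|/\|C\|\le\frac12|\tilde y(t_k)|$. The sampling error is zero at $t_k$ and would equal $|\tilde y(t_k)|$ at time $0$. So $t_k<t_{k+1}<0$ and $|\tilde y(t_{k+1})-\tilde y(t_k)|\le\frac12|\tilde y(t_k)|$, which gives \eqref{eq:half} for $\ell=k$. By induction, $t_k<t_{k+1}<0$ for all $k$.
\end{proofof}

\begin{rem}[Location of the gap]
Along these solutions $N_k(t_k)$ tends to $\col(C,\dots,C)$, which is not injective. The bound (F2) of \cite{TPF} therefore cannot hold with constants independent of the sampling times. On the other hand, if $C$ is injective and $\eta=1$, then (N) holds by compactness, since $N_k(t)=Ce^{-As}$ with $0\le s\le T$. As $\alpha$ is proportional to $\eps_o$, the original dwell-time claim holds for all admissible parameters only when the output determines the state.
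\end{rem}

\section{Input Processing Unit}

This unit is the one designed in \cite{TPF}, without modification.

\subsection{Sampling of the Input}

Fix $\tilde\beta>0$. With the current input held, set
\begin{equation}\label{eq:inrule}
\tau_{j+1}:=\min\big\{\tau_j+T,\ \inf\{t>\tau_j:\ |Kz(t)-Kz(\tau_j)|\ge\beta_c(|z(t)|+\tilde\beta R_y\nu(t))\}\big\}.
\end{equation}
Because $\nu$ is right-continuous, the event inequality holds at $\tau_{j+1}$ whenever $\tau_{j+1}<\tau_j+T$. This includes events caused by a jump of $\nu$. If $t_\infty$ is finite, all statements in this section concern times before $t_\infty$.

\subsection{Input Quantization}

The quantizer and its initial scale are chosen so that, for some $\bar\rho_u\in(0,1)$,
\begin{equation}\label{eq:muinit}
\frac{\Delta_u}{R_u}=\frac{\bar\rho_u}{\gamma_c\chi_c\|K\|},\qquad\|K\|\,|z(\tau_0)|_c\le R_u\mu_0 .
\end{equation}
Define
\[
\zeta:=\frac{\eps_c\lmin(Q_c)\tilde\beta R_y+2\|P_cL\|(R_y+\Delta_y)}{D_c},\qquad
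\rho_y:=\frac{\gamma_c\|K\|\zeta}{R_u}.
\]
In the notation of \cite{TPF}, $\zeta=\zeta_1R_y+\zeta_2\Delta_y$, and the update law given there becomes
\begin{equation}\label{eq:mu}
\boxed{\mu_{j+1}=\max\{\bar\rho_u\mu_j+\rho_y\nu(\tau_j),\ e^{-\xi_c(\tau_{j+1}-\tau_j)/2}\mu_j\}.}
\end{equation}

\subsection{Asymptotic Stability of the Closed Loop}

\begin{thm}\label{thm:in}
In addition to the hypotheses of Theorem~\ref{thm:out}, suppose that:
\begin{itemize}
\item the input is sampled according to \eqref{eq:inrule};
\item the input quantizer satisfies \eqref{eq:muinit} and is rescaled by \eqref{eq:mu}.
\end{itemize}
Then, for either output threshold:
\begin{itemize}
\item[(i)] There is $\tau_D>0$, independent of the initial data, such that $\tau_{j+1}-\tau_j\ge\tau_D$ for all $j\ge0$.
\item[(ii)] The closed loop \eqref{eq:loop} is asymptotically stable. There are $M,\lambda'>0$, independent of the initial data, such that $|x(t)|+|z(t)|\le M(\nu_\eta+\mu_0)e^{-\lambda'(t-t_\eta)}$ on $[t_\eta,t_\infty)$.
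\end{itemize}
With the threshold $\theta^\star$, or with $\theta^0$ under (N), both channels have a dwell time and every solution converges exponentially to the origin.
\end{thm}

\begin{proofof}{Theorem~\ref{thm:in}}
By \eqref{eq:errbound}, the output quantizer never saturates after $t_\eta$. Since $\nu$ is nonincreasing,
\begin{equation}\label{eq:v}
\nu(t)\le\nu(\tau_j)\quad\text{and}\quad|v(t)|\le(R_y+\Delta_y)\nu(\tau_j),\qquad t\ge\tau_j .
\end{equation}

\emph{Step 1: Dwell time.} Suppose that $\tau_{j+1}<\tau_j+T$. Put $m:=|z(\tau_j)|+\tilde\beta R_y\nu(\tau_j)>0$ and $d:=|z(\tau_{j+1})-z(\tau_j)|$. The latest output sampling times up to $\tau_j$ and up to $\tau_{j+1}$ are at most $2T$ apart. So \eqref{eq:twosided} gives $\nu(\tau_{j+1})\ge\sigma\nu(\tau_j)$ with $\sigma:=e^{-\xi_oT}$. The event inequality now implies
\[
\|K\|\,d\ge\beta_c(\sigma m-d),\qquad\text{that is,}\qquad d\ge\frac{\sigma\beta_c}{\beta_c+\|K\|}\,m .
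\]
By \eqref{eq:sector} and \eqref{eq:v}, $|Bu+Lv|\le bm$ on $[\tau_j,\tau_{j+1})$, where $b:=\kappa\|B\|\|K\|+\|L\|(R_y+\Delta_y)/(\tilde\beta R_y)$. Lemma~\ref{lem:speed} proves (i) with
\[
\tau_D:=\min\Big\{T,\ \frac{\sigma\beta_c}{(\beta_c+\|K\|)(2\|A\|+b)}\Big\}.
\]

\emph{Step 2: The scale $\mu$ dominates $z$.} Suppose that $\|K\|\,|z(\tau_j)|_c\le R_u\mu_j$, as is the case for $j=0$. The sample is within range, so \eqref{eq:inrule} and \eqref{eq:v} give
\[
|u-Kz|\le\Delta_u\mu_j+\beta_c\big(|z|+\tilde\beta R_y\nu(\tau_j)\big)\qquad\text{on }[\tau_j,\tau_{j+1}).
\]
Write $\dot z=F_cz+g$ with $g=B(u-Kz)+Lv$, and put $r:=\chi_c\Delta_u\mu_j+\zeta\nu(\tau_j)$. Then
\[
2|P_cg|\le2\|P_cB\|\,|u-Kz|+2\|P_cL\|\,|v|\le\eps_c\lmin(Q_c)|z|+D_cr .
\]
Since $\|K\|\gamma_cr=R_u(\bar\rho_u\mu_j+\rho_y\nu(\tau_j))$, Lemma~\ref{lem:level} yields
\begin{equation}\label{eq:zbound}
\|K\|\,|z(t)|_c\le R_u\max\{\bar\rho_u\mu_j+\rho_y\nu(\tau_j),\ e^{-\xi_c(t-\tau_j)/2}\mu_j\},\qquad t\in[\tau_j,\tau_{j+1}].
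\end{equation}
At $t=\tau_{j+1}$ the right-hand side is $R_u\mu_{j+1}$, so \eqref{eq:zbound} holds for all $j$ by induction.

\smallskip
\emph{Step 3: Stability.} Let $\rho:=\max\{\bar\rho_u,e^{-\xi_c\tau_D/2},e^{-\lambda\tau_D}\}<1$. By Step~1, \eqref{eq:errbound} and \eqref{eq:mu},
\[
\nu(\tau_j)\le e^{\lambda T}\rho^j\nu_\eta,\qquad\mu_{j+1}\le\rho\mu_j+\rho_y\nu(\tau_j).
\]
Hence $\mu_j\le\rho^j\mu_0+j\rho^{j-1}\rho_ye^{\lambda T}\nu_\eta$. By \eqref{eq:zbound}, $|z(t)|$ is therefore at most a constant times $(\nu_\eta+\mu_0)\rho^{j/2}$ on $[\tau_j,\tau_{j+1})$. On this interval $j\ge(t-t_\eta)/T-1$. Together with \eqref{eq:errbound} and $x=\tilde x+z$, this gives the estimate in (ii) with $\lambda':=\min\{\lambda,\ln(1/\rho)/(2T)\}$. Asymptotic stability follows from Lemma~\ref{lem:stab}, and the last assertion from Theorem~\ref{thm:out}(ii).
\end{proofof}

\section{Illustrative Example}

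The example in Section~5 of \cite{TPF} has $\eta=2$ and
\[
A=\begin{bmatrix}1&1\\0&1/2\end{bmatrix},\quad
C=\begin{bmatrix}1&0\end{bmatrix},\quad
L=\begin{bmatrix}4\\3\end{bmatrix},\quad
Q_o=\begin{bmatrix}1&1/2\\1/2&1\end{bmatrix},\quad
P_o=\frac1{30}\begin{bmatrix}49&-44\\-44&58\end{bmatrix}.
\]
Here $\lmin(Q_o)=1/2$ and $P_oL=\frac1{15}(32,-1)^\top$. For every $\eps_o\in(0,1)$, including the value $0.75$ used there,
\[
\alpha=\frac{15\,\eps_o}{4\sqrt{1025}}<\frac18=2^{-\eta-1}\|C\| .
\]
So Proposition~\ref{prop:zeno} applies. In its proof take $x_*=(0,1)^\top$, $w_*=(1,0)^\top$ and $h=1/2$. Then $\phi(t)=2(e^t-e^{t/2})$ and $Ce^{-As}w_*=e^{-s}$. The times $t_0=-1/2$ and $t_1=-2/5$ satisfy \eqref{eq:half}, since $|\phi(t_0)|<0.35$ and $|\phi(t_1)|>0.29$.

Starting from $\tilde x(t_0)=\epsilon e^{At_0}x_*$ with $\epsilon>0$ small, the original rule takes infinitely many samples before time $0$. With the threshold $\theta^\star$ and the same gains and quantizers, Theorems~\ref{thm:out} and~\ref{thm:in} give a dwell time in both channels and exponential convergence.

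\section{Conclusions}

A finite memory of output samples does not by itself prevent the sampling times from accumulating, because samples taken close together carry little more information than a single one. The quantizer scale supplies the missing bound on the state. Once it is used as a floor for the output threshold, the stabilization theorem of \cite{TPF} holds with its original constants, and both channels are handled by the same three estimates. We have not tried to optimize the dwell times or the decay rate.

\appendix

\section{Proofs of Lemmas}\label{app:proofs}

\begin{proofof}{Lemma~\ref{lem:level}}
Let $V:=w^\top P_iw$. At almost all times at which $|w|\ge r$,
\[
\dot V\le-(1-\eps_i)\lmin(Q_i)|w|^2+D_ir|w|\le-\xi_i\lmax(P_i)|w|^2\le-\xi_iV .
\]
Suppose that $|w(t)|_i>\gamma_ir$. Let $s_1\in[s,t]$ be the smallest time such that $|w|_i>\gamma_ir$ on $(s_1,t]$. On that interval $|w|>r$, so $|w(t)|_i\le e^{-\xi_i(t-s_1)/2}|w(s_1)|_i$. If $s_1>s$, then $|w(s_1)|_i=\gamma_ir$, a contradiction. Hence $s_1=s$, which proves the claim.
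\end{proofof}

\begin{proofof}{Lemma~\ref{lem:speed}}
Until the first time at which $|w-w(s)|=\delta m$, we have $|w|\le2m$ and hence $|\dot w|\le(2\|A\|+b)m$. Covering the distance $\delta m$ therefore takes a time of at least $\delta/(2\|A\|+b)$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:stab}}
Let $S(t):=\max_{t_0\le s\le t}|X(s)|$. By \eqref{eq:loop} and \eqref{eq:sector}, $|\dot X|\le aS$ almost everywhere, for a constant $a$ independent of the scales and sampling times. Thus $S(t)\le|X(t_0)|+a\int_{t_0}^tS$, and Gronwall's inequality gives the first assertion.

The assumed decay estimate gives convergence. Given $\epsilon,\bar\omega>0$, choose $t'\ge t_{\eta-1}+T\ge t_\eta$ with $M\bar\omega e^{-\lambda(t'-t_{\eta-1}-T)}<\epsilon$, and put $\delta_0:=\epsilon e^{-a(t'-t_0)}$. If $|X(t_0)|<\delta_0$ and $\omega\le\bar\omega$, then $|X(t)|<\epsilon$ for $t\le t'$ by the first assertion, and for $t\ge t'$ by the decay estimate.
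\end{proofof}

\end{document}
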